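\documentclass[12pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=30mm, right=30mm, top=25mm, bottom=25mm]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rkintro}{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\numberwithin{equation}{section}

\begin{document}

\title[Tree products and broken geodesics]{Tree products in RGD-systems of type $(4,4,4)$ over $\FF_2$ via broken geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bischof's theorem that a certain tree product of three finite groups embeds in every RGD-system of type $(4,4,4)$ over $\FF_2$. A reduced word traces a broken geodesic in the associated hyperbolic building, and its segments and angles are too large for it to close up. The same method applies to his tree product with five vertex groups.
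\end{abstract}

\maketitle

\section{Introduction}

Groups of Kac--Moody type are described by the RGD-systems of Tits \cite{Ti92}. Such a system consists of a group $G$ and of \emph{root groups} $U_\alpha \leq G$, one for each root $\alpha \in \Phi$ of a Coxeter system $(W,S)$. It is \emph{over $\FF_2$} if $|U_\alpha| = 2$ for all $\alpha$, and \emph{of type $(4,4,4)$} if $S = \{r,s,t\}$ and each of $rs$, $st$, $tr$ has order $4$.

For $w \in W$ let $U_w$ be generated by those $U_\alpha$ for which the half-space $\alpha$ contains $1_W$ but not $w$. Write $r_{\{s,t\}} := stst$, and put $V_{w r_{\{s,t\}}} := \langle U_{ws}, U_{wt} \rangle$ whenever $ws$ and $wt$ are both longer than $w$. Our purpose is to give a simpler proof of the main result of \cite{Bi25a} (cf.\ Theorem~\ref{thm:three}).

\begin{thmintro}[Bischof]\label{intro:three}
For every RGD-system $(G, (U_\alpha)_{\alpha \in \Phi})$ of type $(4,4,4)$ over $\FF_2$, the inclusions of the vertex groups induce an injective homomorphism
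\[ U_{sr} \star_{U_s} V_{r_{\{s,t\}}} \star_{U_t} U_{trt} \to G. \]
\end{thmintro}

The proof in \cite[Section 3]{Bi25a} applies a reduced word to a chamber of the negative building, letter by letter, and follows its projection onto a residue of rank $2$. This requires an induction on five assertions with a nested case distinction, supported by six distance estimates and two lemmas on lengths in $W$.

We keep the building, the residue and the reduced words, but use the hyperbolic metric. The residue becomes a vertex, and a reduced word moves this vertex along a broken geodesic. Every segment has length at least $\operatorname{arcosh}(3+2\sqrt2)$ and every angle is at least $3\pi/8$. If the path were closed, the law of cosines would fail at the corner farthest from its starting point. No information has to be carried along the word, so the induction and its supporting lemmas are not needed.

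\begin{rkintro}
That broken geodesics with long segments and large angles do not close up in negative curvature is a classical principle; see \cite[Lemma 11.3.4]{ECH92} and \cite[Proposition 7.2]{KL18}. We need a good constant, and prove a suitable version in Lemma~\ref{lem:broken}. Caprace and Marquis \cite[Theorem 6.9]{CM24} have used the CAT($0$) geometry of a triangle complex for a related purpose, namely to find free products of root groups in Kac--Moody--Steinberg groups. Finally, the case $w = 1_W$ of our Lemma~\ref{lem:disjoint} is a weak form of \cite[Lemma 3.2(a),(b)]{Bi25a}, for which we give a different proof.
\end{rkintro}

\subsection*{Application}

After solving one more hyperbolic triangle, the same argument handles a larger tree product (cf.\ Theorem~\ref{thm:five}).

\begin{thmintro}\label{intro:five}
For every RGD-system $(G, (U_\alpha)_{\alpha \in \Phi})$ of type $(4,4,4)$ over $\FF_2$, the inclusions of the vertex groups induce an injective homomorphism
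\[ U_{s r_{\{r,t\}}} \star_{U_{str}} V_{st r_{\{r,s\}}} \star_{U_{sts}} U_{r_{\{s,t\}}} \star_{U_{tst}} V_{ts r_{\{r,t\}}} \star_{U_{tsr}} U_{t r_{\{r,s\}}} \to G. \]
\end{thmintro}

This statement appears in \cite[Remark 3]{Bi25a}, where a direct proof is avoided because of the computations involved and the reader is referred to the main result of the sequel \cite{Bi25b}. It implies \cite[Theorem 2]{Bi25a}, the embedding of this tree product in a direct limit $G_0$ attached to a commutator blueprint (cf.\ Corollary~\ref{cor:blueprint}).

\subsection*{Overview}

Section~\ref{sec:prelim} lists the standard facts that we use and proves two elementary lemmas. Section~\ref{sec:main} contains the proof of Theorem~\ref{intro:three}. Section~\ref{sec:application} treats Theorem~\ref{intro:five} and its corollary; it is not needed for Theorem~\ref{intro:three}.

\section{Preliminaries}\label{sec:prelim}

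\subsection*{Coxeter systems and roots}

\begin{convention}
Throughout, $(W,S)$ is of type $(4,4,4)$, with $S = \{r,s,t\}$ and length function $\ell$. All definitions and statements may be used with the letters $r,s,t$ permuted.
\end{convention}

The \emph{roots} are the $W$-translates of the sets $\alpha_s = \{ w \in W \mid \ell(sw) > \ell(w) \}$. A root is \emph{positive} if it contains $1_W$, and \emph{negative} otherwise. Let $\Phi(w)$ be the set of positive roots not containing $w$. If $w = s_1 \cdots s_k$ is reduced, then $\Phi(w)$ consists of the $k$ roots $s_1 \cdots s_{i-1} \alpha_{s_i}$.

\subsection*{Buildings}

Let $X$ be the hyperbolic realization of a building of type $(W,S)$, with metric $d$. Each chamber is an equilateral hyperbolic triangle with angles $\pi/4$. Its sides have types $r,s,t$, and $s$-adjacent chambers share their $s$-side. The side length $a$ satisfies
\[ \cosh a = \cot(\pi/4) \cot(\pi/8) = 1 + \sqrt2. \]

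The \emph{link} $L(v)$ of a vertex $v$ is the metric graph which has a vertex for each side containing $v$ and an edge of length $\pi/4$ for each chamber containing $v$. It is bipartite, since the two endpoints of an edge have different types. A geodesic $[v,x]$ with $x \neq v$ determines a point of $L(v)$, the \emph{direction} of $x$. We use two general facts; see \cite{GP01}, \cite[Section 12.2]{AB08} and \cite[Chapter I.7]{BH99}.

\begin{enumerate}[label=(X\arabic*)]
\item\label{X1} The space $X$ is CAT($-1$), and automorphisms of the building act on it by isometries. Apartments are isometrically embedded hyperbolic planes, and every gallery whose type is a reduced word lies in an apartment.
\item\label{X2} The Alexandrov angle $\angle_v(x,y)$ at a vertex $v$ is the minimum of $\pi$ and the distance in $L(v)$ between the directions of $x$ and $y$.
\end{enumerate}

\subsection*{Broken geodesics}

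For $b > 0$ define $\theta(b) \in (0,\pi)$ by $\cos(\theta(b)/2) = \tanh(b/2)$. Equivalently,
\[ \cos \theta(b) = \frac{\cosh b - 3}{\cosh b + 1}. \]

\begin{lemma}\label{lem:broken}
Let $x_0, \ldots, x_n$ be points of a CAT($-1$) space, with $n \geq 1$ and $x_0 \neq x_1$. Suppose that for each $0 < i < n$ there is $b > 0$ such that
\[ d(x_i, x_{i \pm 1}) \geq b \qquad \text{and} \qquad \angle_{x_i}(x_{i-1}, x_{i+1}) \geq \theta(b). \]
Then $x_n \neq x_0$.
\end{lemma}

\begin{proof}
Assume $x_n = x_0$ and choose $i$ with $m := d(x_0, x_i)$ maximal. Then $m > 0$, so $0 < i < n$. Let $x$ be one of $x_{i \pm 1}$, and put $l := d(x_i, x)$ and $\gamma := \angle_{x_i}(x_0, x)$. As $\gamma$ is at most its hyperbolic comparison angle \cite[Proposition II.1.7]{BH99}, the law of cosines gives
\[ \cosh m \geq \cosh d(x_0, x) \geq \cosh m \cosh l - \sinh m \sinh l \cos \gamma. \]
Hence $\cos \gamma \geq \coth m \tanh(l/2) > \tanh(b/2)$, that is, $\gamma < \theta(b)/2$. This holds for both choices of $x$. The triangle inequality for angles yields $\angle_{x_i}(x_{i-1}, x_{i+1}) < \theta(b)$, a contradiction.
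\end{proof}

\subsection*{Root group data}

\begin{convention}
From now on $(G, (U_\alpha)_{\alpha \in \Phi})$ is an RGD-system of type $(W,S)$ over $\FF_2$, and $U_\alpha = \{1, u_\alpha\}$.
\end{convention}

Let $U_+$ and $U_-$ be generated by the positive and the negative root groups, respectively, and put $B_- := \big( \bigcap_{\alpha} N_G(U_\alpha) \big) U_-$. Then $G/B_-$ is the set of chambers of a building of type $(W,S)$, on which $G$ acts from the left preserving types. The chambers $c_w := wB_-$ with $w \in W$ form an apartment $\Sigma$. We let $X$ be the realization of this building. The following facts are standard.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $w = s_1 \cdots s_k$ is reduced and $\alpha_i = s_1 \cdots s_{i-1} \alpha_{s_i}$, then multiplication is a bijection $U_{\alpha_1} \times \cdots \times U_{\alpha_k} \to U_w$.
\item\label{R2} Let $w \in W$ and let $u_1, u_2, u_3, u_4$ be the involutions belonging to the roots $w\alpha_s$, $ws\alpha_t$, $wst\alpha_s$ and $wsts\alpha_t = w\alpha_t$. Then $[u_1, u_4] = u_2 u_3$, and all other pairs among them commute.
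\item\label{R3} We have $U_+ \cap B_- = \{1\}$, and distinct chambers of $\Sigma$ lie in distinct $U_+$-orbits (Birkhoff decomposition).
\item\label{R4} The group $U_\alpha$ fixes $c_w$ if $w \notin \alpha$. The $s$-panel of $c_w$ is $\{ c_w, u_{w\alpha_s} c_w, c_{ws} \}$.
\end{enumerate}

For \ref{R1} see \cite[Corollary 8.34(1)]{AB08}. For the building, \ref{R3} and \ref{R4} see \cite[Theorem 8.80 and Sections 6.3, 8.7--8.9]{AB08}. For $w = 1_W$, the relations in \ref{R2} are those of the Moufang quadrangle of $\mathrm{Sp}_4(\FF_2)$; see \cite[Chapters 16 and 17]{TW02} or the list in \cite[Section 2]{Bi24}. They carry over to every $w$ by conjugation.

We write $\sigma(w, ws)$ for the common side of $c_w$ and $c_{ws}$. The next lemma is also well known, but we include its proof.

\begin{lemma}\label{lem:stab}
Distinct sides of $\Sigma$ lie in distinct $U_+$-orbits. The stabilizer of $c_w$ in $U_+$ is $U_w$. If $\ell(ws) > \ell(w)$, then the stabilizer of $\sigma(w, ws)$ in $U_+$ is $U_{ws}$.
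\end{lemma}

\begin{proof}
Let $\ell(ws) > \ell(w)$ and $u := u_{w\alpha_s} \in U_{ws}$. The chambers containing $\sigma(w, ws)$ are $c_w$, $uc_w$ and $c_{ws}$. By \ref{R3} their $U_+$-orbits determine $\{w, ws\}$, which proves the first claim. Moreover, $c_{ws}$ is the only one of the three in its orbit, so $\sigma(w, ws)$ and $c_{ws}$ have the same stabilizer in $U_+$. It contains $U_{ws}$ by \ref{R4}, and if $g$ belongs to it, then $g$ or $ug$ fixes $c_w$. The other claims follow by induction on the length, starting from $U_+ \cap B_- = \{1\}$.
\end{proof}

\section{RGD-systems of type $(4,4,4)$ over $\FF_2$}\label{sec:main}

Let $b_0 < 2a$ be the hypotenuse of a hyperbolic right triangle with two legs of length $a$. Then $\cosh b_0 = \cosh^2 a = 3 + 2\sqrt2$, and therefore
\[ \cos \theta(b_0) = \sqrt2 - 1 = \tan(\pi/8) > \sin(\pi/8) = \cos(3\pi/8). \]
In other words,
\begin{equation}\label{eq:theta0}
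\theta(b_0) < 3\pi/8.
\end{equation}

The first lemma describes the segments of our broken geodesics, and the second will bound the angles between them.

\begin{lemma}\label{lem:segments}
Let $y \in W$ and let $v$ be the vertex of $c_y$ opposite to its $r$-side.
\begin{enumerate}[label=(\alph*)]
\item If $\ell(yr) = \ell(y) + 1$ and $g \in U_{yr} \setminus U_y$, then $d(v, gv) = b_0$, and the direction of $gv$ is the midpoint of the edge $c_y$ of $L(v)$.
\item If $\ell(yrt) = \ell(y) + 2$ and $g \in U_{yrt} \setminus U_{yr}$, then $d(v, gv) = 2a$, and the direction of $gv$ is the endpoint of type $t$ of the edge $c_y$ of $L(v)$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1, font=\small]
\begin{scope}
\draw (0,0) -- (135:2.4) -- (90:2.4) -- (45:2.4) -- cycle;
\draw (0,0) -- (90:2.4);
\draw[very thick] (135:2.4) -- (45:2.4);
\node[left] at (135:2.4) {$v$};
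\node[right] at (45:2.4) {$gv$};
\node[below] at (0,0) {$p$};
\node at (112:1.3) {$c_y$};
\node at (68:1.3) {$gc_y$};
\node[fill=white, inner sep=1pt] at (90:0.75) {$r$};
\end{scope}
\begin{scope}[xshift=6cm]
\draw (180:2.4) -- (135:2.4) -- (90:2.4) -- (45:2.4) -- (0:2.4);
\foreach \x in {45,90,135} \draw (0,0) -- (\x:2.4);
\draw[very thick] (180:2.4) -- (0:2.4);
\node[left] at (180:2.4) {$v$};
\node[right] at (0:2.4) {$gv$};
\node[below] at (0,0) {$p$};
\node at (157:1.7) {$c_y$};
\node at (112:1.7) {$c_{yr}$};
\node at (68:1.7) {$gc_{yr}$};
\node at (23:1.7) {$gc_y$};
\node[fill=white, inner sep=1pt] at (135:1) {$r$};
\node[fill=white, inner sep=1pt] at (90:1) {$t$};
\node[fill=white, inner sep=1pt] at (45:1) {$r$};
\node[below] at (180:1.2) {$t$};
\node[below] at (0:1.2) {$t$};
\end{scope}
\end{tikzpicture}
\caption{The segment $[v, gv]$ in Lemma~\ref{lem:segments}(a) and (b), schematically}
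\end{figure}

\begin{proof}
Let $p$ be the vertex in which the $r$-side and the $t$-side of $c_y$ meet.

(a) By Lemma~\ref{lem:stab}, $g$ fixes the $r$-side of $c_y$ and moves $c_y$. So $c_y$ and $gc_y$ form a rhombus in an apartment. Its diagonal $[v, gv]$ bisects the angle at $v$, and its sides $[p, v]$ and $[p, gv]$ are perpendicular.

(b) By Lemma~\ref{lem:stab}, $g$ fixes the $t$-side of $c_{yr}$ and moves $c_{yr}$. So $(c_y, c_{yr}, gc_{yr}, gc_y)$ is a gallery of type $(r,t,r)$, and lies in an apartment by \ref{X1}. Its four triangles fill an angle $\pi$ at $p$. Hence the $t$-sides $[v,p]$ of $c_y$ and $[p, gv]$ of $gc_y$ together form a geodesic.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $w \in W$ with $\ell(ws) = \ell(wt) = \ell(w) + 1$, and let $v$ be the vertex of $c_w$ opposite to its $r$-side. Then $V := V_{w r_{\{s,t\}}}$ fixes $v$. For $e, f \in \{s,t\}$ and $h \in V$, the closed edges $c_{we}$ and $hc_{wf}$ of $L(v)$ are disjoint, unless $e = f$ and $h \in U_{wf}$.
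\end{lemma}

\begin{proof}
The groups $U_{ws}$ and $U_{wt}$ fix $c_{ws}$ and $c_{wt}$, respectively, so both fix $v$. Suppose that $c_{we}$ and $hc_{wf}$ have a common endpoint, where $f = s$ without loss of generality. The endpoints of $c_{ws}$ and of $c_{wt}$ are
\[ \sigma(w, ws), \ \sigma(ws, wst) \qquad \text{and} \qquad \sigma(w, wt), \ \sigma(wt, wts). \]
These are four distinct sides of $\Sigma$. By Lemma~\ref{lem:stab} it follows that $e = s$ and that $h$ fixes one of the first two. Hence $h \in U_{wst}$.

Let $u_1, \ldots, u_4$ be as in \ref{R2}. The group $U_w$ has index $2$ in $U_{ws} = U_w \langle u_1 \rangle$ and in $U_{wt} = U_w \langle u_4 \rangle$, so it is normal in $V$. By \ref{R2} we obtain
\begin{equation}\label{eq:V}
V = U_w \langle u_1, u_4 \rangle = U_w \cdot \big\{ u_1^i (u_2 u_3)^j u_4^k \bigm| i,j,k \in \{0,1\} \big\}.
\end{equation}
On the other hand, $U_{wst} = U_w \langle u_1 \rangle \langle u_2 \rangle$. Unique factorization \ref{R1} in $U_{wstst}$ now gives $h \in V \cap U_{wst} = U_{ws}$.
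\end{proof}

\begin{theorem}\label{thm:three}
The tree product $P := U_{sr} \star_{U_s} V_{r_{\{s,t\}}} \star_{U_t} U_{trt}$ maps injectively to $G$.
\end{theorem}

\begin{proof}
Put $V := V_{r_{\{s,t\}}}$, $A_s := U_{sr}$ and $A_t := U_{trt}$. Let $v$ be the vertex of $c_{1_W}$ opposite to its $r$-side. The group $P$ acts on $X$ through $G$. Since $V$ maps injectively to $G$, it suffices to show that every $g \in P \setminus V$ moves $v$.

Write $g = h_0 g_1 h_1 \cdots g_n h_n$ with $h_i \in V$, $g_i \in A_{f_i}$ and $f_i \in \{s,t\}$, where $n \geq 1$ is minimal. By minimality $g_i \notin U_{f_i}$, and $h_i \notin U_{f_i}$ whenever $0 < i < n$ and $f_i = f_{i+1}$. Consider the points
\[ x_i := h_0 g_1 h_1 \cdots g_i h_i v \qquad (0 \leq i \leq n), \]
which lead from $x_0 = v$ to $x_n = gv$. Lemma~\ref{lem:segments}, with $y = f_i$, shows that $d(x_{i-1}, x_i) = d(v, g_i v) \geq b_0$.

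Let $0 < i < n$. The triple $(x_{i-1}, x_i, x_{i+1})$ is a translate of $(g_i^{-1} v, \, v, \, h_i g_{i+1} v)$. By Lemma~\ref{lem:segments}, the directions of $g_i^{-1} v$ and $h_i g_{i+1} v$ lie on the edges $c_{f_i}$ and $h_i c_{f_{i+1}}$ of $L(v)$, and each of them is a midpoint or an endpoint of type $t$. These two edges are disjoint by Lemma~\ref{lem:disjoint}. If one of the directions is a midpoint, their distance is therefore at least $\pi/8 + \pi/4$. Otherwise they are distinct vertices of the same type in the bipartite graph $L(v)$, and their distance is at least $\pi/2$. By \ref{X2} and \eqref{eq:theta0},
\[ \angle_{x_i}(x_{i-1}, x_{i+1}) \geq 3\pi/8 > \theta(b_0). \]
Lemma~\ref{lem:broken} yields $gv \neq v$.
\end{proof}

\section{An application}\label{sec:application}

\subsection*{A tree product with five vertex groups}

We denote the tree product of Theorem~\ref{intro:five} by
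\[ Q := A_1 \star_{U_{str}} A_2 \star_{U_{sts}} A_3 \star_{U_{tst}} A_4 \star_{U_{tsr}} A_5. \]
Thus $A_1 = U_{strtr}$, $A_2 = V_{st r_{\{r,s\}}}$ and $A_3 = U_{stst}$, and exchanging $s$ and $t$ reverses the sequence. Let $v$ be the vertex of $c_{st}$ opposite to its $t$-side, and $v'$ the vertex of $c_{ts}$ opposite to its $s$-side. By Lemma~\ref{lem:disjoint}, $A_2$ fixes $v$ and $A_4$ fixes $v'$.

Let $b_1$ be the base and $\beta$ the base angle of the isosceles hyperbolic triangle with legs $a$ and apex angle $3\pi/4$. Then $b_0 < b_1 < 2a$, and
\begin{align*}
\cosh b_1 &= \cosh^2 a + \tfrac{1}{\sqrt2} \sinh^2 a = 5 + 3\sqrt2 > 9, \\
\cot \beta &= \cosh a \, \tan(3\pi/8) = 3 + 2\sqrt2.
\end{align*}
In particular, $\beta < \pi/8$ and $\tan(\pi/4 + \beta) = \sqrt2$. As $\cos \theta(b_1) > 3/5 > 1/\sqrt3 = \cos(\pi/4 + \beta)$, we have
\begin{equation}\label{eq:theta1}
\theta(b_1) < \pi/4 + \beta.
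\end{equation}

\begin{lemma}\label{lem:third}
Let $g \in A_3$. Then $d(v, gv') = b_1$, and the direction of $gv'$ lies on the edge $c_{sts}$ of $L(v)$, at distance $\beta$ from the nearer endpoint.
\end{lemma}

\begin{proof}
Since $g$ fixes $c_{stst}$, the gallery $(c_{sts}, c_{stst}, gc_{tst})$ has type $(t,s)$ and lies in an apartment. Its three triangles fill an angle $3\pi/4$ at their common vertex $p$. This angle is bounded by the $s$-side $[p,v]$ of $c_{sts}$ and the $t$-side $[p, gv']$ of $gc_{tst}$. So $v, p, gv'$ span the isosceles triangle above, and its base leaves $v$ inside $c_{sts}$, at angle $\beta < \pi/8$ to $[v,p]$.
\end{proof}

\begin{theorem}\label{thm:five}
The tree product $Q$ maps injectively to $G$.
\end{theorem}

\begin{proof}
It suffices to show that every $g \in Q \setminus A_2$ moves $v$. The vertices and edges of the Bass--Serre tree of $Q$ are the left cosets of the vertex groups and edge groups \cite[Chapter I, \S 4]{Se80}. On the geodesic from $A_2$ to $gA_2$, every second vertex is a coset of $A_2$ or $A_4$. The equivariant map $qA_2 \mapsto qv$, $qA_4 \mapsto qv'$ sends these vertices to points $x_0 = v, x_1, \ldots, x_n = gv$ of $X$, with $n \geq 1$.

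The edges of the tree at $A_2$ are the cosets $hU_y$ with $h \in A_2$ and $y \in \{str, sts\}$. A geodesic of length two starting with $hU_{str}$ ends at $hkA_2$ with $k \in A_1 \setminus U_{str}$. One starting with $hU_{sts}$ ends at $hkA_2$ with $k \in A_3 \setminus U_{sts}$, or at $hkA_4$ with $k \in A_3$. By Lemma~\ref{lem:segments} (with $r$ and $t$ exchanged) and Lemma~\ref{lem:third}, the image $x$ of the end vertex has its direction on the edge $hc_y$ of $L(v)$, and one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $d(v,x) = b_0$ and the direction is the midpoint;
\item $d(v,x) = b_1$ and the direction has distance at least $\beta$ from both endpoints;
\item $d(v,x) = 2a$ and the direction is the endpoint of type $r$.
\end{enumerate}
In particular, $x_1 \neq x_0$.

We check the hypothesis of Lemma~\ref{lem:broken} at $x_i$ for $0 < i < n$. After translating, and possibly exchanging $s$ and $t$, we may assume that $x_i$ comes from the vertex $A_2$. The geodesic uses two distinct edges at $A_2$. By Lemma~\ref{lem:disjoint}, applied to $w = st$ and the letters $r,s$, the directions of $x_{i-1}$ and $x_{i+1}$ lie on disjoint edges of $L(v)$. If (i) holds for one of the two points, the angle is at least $3\pi/8$, and $b = b_0$ works by \eqref{eq:theta0}. Otherwise both distances are at least $b_1$. The angle is then at least $\pi/4 + \beta$ if (ii) occurs, and at least $\pi/2$ if both points satisfy (iii), so $b = b_1$ works by \eqref{eq:theta1}. Hence $gv \neq v$.
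\end{proof}

\subsection*{Commutator blueprints}

Let $\M$ be a locally Weyl-invariant commutator blueprint of type $(4,4,4)$, as defined in \cite[Section 4]{Bi25a}. We need only the following part of the definition. For each $w \in W$ the blueprint provides a group $U_w^{\M}$ generated by involutions $u_\alpha$ with $\alpha \in \Phi(w)$, and $U_w^{\M} \leq U_{ws}^{\M}$ if $\ell(ws) > \ell(w)$. These groups satisfy \ref{R1}, and they satisfy \ref{R2} whenever the four roots are positive. Moreover, just as in an RGD-system, $[u_\alpha, u_{\alpha'}]$ is a product of elements $u_\gamma$ with $\gamma \in (\alpha, \alpha')$. Here $(\alpha, \alpha')$ is the set of roots other than $\alpha$ and $\alpha'$ which contain $\alpha \cap \alpha'$ and are contained in $\alpha \cup \alpha'$.

Define $V^{\M}_{w r_{\{s,t\}}} \leq U^{\M}_{w r_{\{s,t\}}}$ and $Q^{\M}$ from these groups as before. Let $C_0 \subseteq W$ consist of the prefixes of the reduced expressions of $r_{\{s,t\}}$ and $r r_{\{s,t\}}$, for all permutations of the letters. Let $G_0$ be the direct limit, along the natural inclusions, of the groups $U_w^{\M}$ with $w \in C_0$ and the groups $V^{\M}_{w r_{\{s,t\}}}$ with $ws, wt \in C_0$. All vertex groups and edge groups of $Q^{\M}$ occur in this system, so there is a canonical homomorphism $Q^{\M} \to G_0$.

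\begin{corollary}[{\cite[Theorem 2]{Bi25a}}]\label{cor:blueprint}
The homomorphism $Q^{\M} \to G_0$ is injective.
\end{corollary}

\begin{proof}
Take for $G$ a split Kac--Moody group of type $(4,4,4)$ over $\FF_2$ \cite{Ti87}. We claim that $u_\alpha \mapsto u_\alpha$ identifies each group of the system defining $G_0$ with the corresponding subgroup of $G$.

For $U^{\M}_{r_{\{s,t\}}}$ this follows from \ref{R1} and \ref{R2}. For $U^{\M}_{r r_{\{s,t\}}}$ it then suffices to see that $u_{\alpha_r}$ is central on both sides. By the symmetry in $s$ and $t$, this holds if $(\alpha_r, r\alpha_s)$ and $(\alpha_r, rs\alpha_t)$ are empty. These sets lie in $\Phi(rs)$ and $\Phi(rst)$, respectively. So the first is empty, and the second can only contain $r\alpha_s$. It does not, because $srs$ lies in $\alpha_r \cap rs\alpha_t$ but not in $r\alpha_s$. Passing to subgroups, we obtain the claim for all $U_w^{\M}$ with $w \in C_0$.

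The derivation of \eqref{eq:V} used only \ref{R1} and \ref{R2}. On both sides it exhibits $V_{w r_{\{s,t\}}}$ as the semidirect product of $U_w$ with the dihedral group $\langle u_1, u_4 \rangle$ of order $8$, where the action is determined by $U_{ws}$ and $U_{wt}$. This completes the proof of the claim.

We obtain an isomorphism $Q^{\M} \cong Q$ and a homomorphism $G_0 \to G$. The composite $Q \cong Q^{\M} \to G_0 \to G$ is injective by Theorem~\ref{thm:five}, and the corollary follows.
\end{proof}

\end{document}
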